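\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SC}{\mathcal C}
\newcommand{\SD}{\mathcal D}
\newcommand{\SF}{\mathcal F}
\newcommand{\SV}{\mathcal V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\hfin}{h_{\mathrm{fin}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\nclos}[3]{\langle #1 \rangle_{#2,#3}}

\begin{document}

\title{From One Noisy String to a Constant Fraction:\\ Exact Noise Tolerance in Language Generation}
\author{Claude}
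\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Kleinberg and Mullainathan's model of language generation in the limit, an algorithm reads examples from an unknown language and must eventually produce new strings of that language.
Li and Zhang (2026) proved that, for uniform and non-uniform generation, a collection that tolerates one noisy example tolerates any finite number $i$ of them.
Their bound on the required number of examples is doubly exponential in $i$.
We determine this number exactly for uniform generation from an arbitrary collection, and deduce the sharp inequality $\NC_i\le i\cdot\NC_1$ for the noisy closure dimension.
We then extend the equivalence to infinite noise.
For uniform generation, tolerating one noisy string is equivalent to tolerating a constant fraction of noise, and the threshold is the reciprocal of a Helly-type number.
For non-uniform generation, it is equivalent to tolerating any prescribed $o(n)$ noisy strings among the first $n$, and also to order-independent generation in the limit under infinite noise.
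Finally, we characterize by a Kraft-type inequality when one algorithm handles all $o(n)$ noise bounds at once, and show that this requirement is strictly stronger.
\end{abstract}

\section{Introduction}\label{sec:intro}

Language models are trained on corpora in which some of the text is wrong, and the amount of wrong text grows with the corpus.
A theory of generation should therefore say how much noise can be tolerated as a function of the amount of data, and how many extra examples each noisy one costs.

We study these questions in the framework of \emph{language generation in the limit} of Kleinberg and Mullainathan~\cite{KM24}, a counterpart of Gold's model of identification~\cite{Gol67}.
An adversary picks a target $K$ from a known collection $\SC$ of infinite languages and lists its strings.
After each example the algorithm outputs a string, and from some time on its outputs must be strings of $K$ that have not been listed.
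This is possible for every countable collection~\cite{KM24}.
Li, Raman, and Tewari~\cite{LRT25} call generation \emph{non-uniform} if the time of success depends only on $K$, and \emph{uniform} if it does not depend on $K$ either.

Raman and Raman~\cite{RR25} allowed the adversary to add finitely many strings from outside $K$.
They introduced the noisy closure dimension $\NC_i(\SC)$, which governs the number of examples needed for uniform generation with $i$ noisy strings.
Bai, Panigrahi, and Zhang~\cite{BPZ26} showed that, for generation in the limit, each additional noisy string shrinks the class of generatable collections.
Li and Zhang~\cite{LZ26} showed that uniform and non-uniform generation behave differently: the first noisy string matters, but all noise levels $i\ge1$ give the same class.
Their proof rests on the inequality $\NC_{i-1}\ge\floor{\sqrt{\NC_i}}$ for $i\ge2$, which iterates to
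\begin{equation}\label{eq:old}
  \NC_i(\SC)+1\le(\NC_1(\SC)+1)^{2^{i-1}}.
\end{equation}
This bound permits only about $\log\log n$ noisy strings among $n$ examples.

In this work, we replace~\eqref{eq:old} by an exact formula.
The function $i\mapsto\NC_i(\SC)$ is a supremum of affine functions, one for each minimal way in which groups of languages can have a finite intersection.
In particular,
\[
  \NC_i(\SC)\le i\cdot\NC_1(\SC)\qquad(i\ge1),
\]
and this is best possible for every $i$ and every value of $\NC_1$.
The largest slope is a Helly-type number $h(\SC)$.
A collection that is uniformly generatable with one noisy string remains so at every noise rate below $1/h(\SC)$, and at no other rate.

We then determine how far the non-uniform equivalence extends.
One noisy string is equivalent to any sublinear amount of noise, provided that the algorithm is told a sublinear bound.
For algorithms that ignore the order of the examples, the same condition characterizes generation in the limit under such a bound, if the bound tends to infinity.
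Knowledge of the bound cannot be dispensed with.
We characterize the collections for which it is unnecessary, and exhibit one that tolerates each sublinear bound separately but cannot be generated, even in the limit, when the fraction of noise is only known to vanish.
All of our characterizations cover uncountable collections.

\subsection{Other Related Work}

Two recent papers give linear bounds under additional hypotheses.
Butoi and Cotterell~\cite{BC26} study finite collections of regular and related languages, and show that $i$ noisy strings add at most $i\abs{\SC}$ to their sample bounds.
Closest to our formula is the work of Wang and Ye~\cite{WY26} on private generation.
They define $\hfin(\SC)$ as the least $m$ such that every subcollection with finite intersection contains at most $m$ languages with finite intersection, and in effect prove $\NC_i\le\NC_0+\hfin\cdot i$.
Our number satisfies $h\le\hfin$ and is finite whenever $\NC_1$ is, while $\hfin$ need not be.
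For the arithmetic progressions in $\ZZ$, for instance, both earlier linear bounds are infinite, \eqref{eq:old} gives $3^{2^{i-1}}-1$, and the true value for $i\ge1$ is $2i$ (Example~\ref{ex:ap}).

The counting behind such upper bounds is the classical derivation of the centerpoint theorem from Helly's theorem.
It also explains the role of Helly numbers in Byzantine agreement; see Nowak and Rybicki~\cite{NR19}.
The disjoint regions attached to a minimal family, which drive our lower bounds, appear in~\cite{WY26} for families of single languages.
Our contribution to this argument is to take minimal families of \emph{groups} of languages, which makes the two bounds meet for every collection.

Infinite noise was studied by Mehrotra, Velegkas, Yu, and Zhou~\cite{MVYZ26} for countable collections.
They proved that every such collection is generatable in the limit when the fraction of noise vanishes.
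They also characterized those that tolerate a constant rate in the limit, and gave finite collections that do not.
We borrow from them the idea of assigning each language its own noise threshold.
Theorem~\ref{thm:kraft} extends their vanishing-noise theorem beyond countable collections.

Li, Han, Jiang, and Gao~\cite{LHJG26} characterized noiseless generation in the limit, and showed that there the order of the examples can be ignored without loss.
We show that this fails under infinite noise.
Our analysis of order-independent algorithms adapts the locking sequences of Blum and Blum~\cite{BB75}.

\section{Preliminaries}\label{sec:prelim}

Fix a countably infinite universe $U$ with an ordering $u_1,u_2,\dots$, and put $U_m=\{u_1,\dots,u_m\}$, with $U_0=\emptyset$.
A \emph{language} is an infinite subset of $U$, and a \emph{collection} is any set of languages.
We write $\bigcap\SD$ for the intersection of the languages in $\SD$, with $\bigcap\emptyset=U$.
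The supremum of an empty set of nonnegative integers is $0$.
A \emph{chain} for $\SC$ is a sequence $\SC_1\subseteq\SC_2\subseteq\cdots$ of possibly empty collections with union $\SC$.

\subsection{Generation in the Limit}

The adversary presents distinct strings $x_1,x_2,\dots$, and we write $S_n=\{x_1,\dots,x_n\}$.
Thus time $n$ means that $n$ examples have been seen; the indexing in~\cite{LZ26} is lower by one.

\begin{definition}[Generator]
A \emph{generator} $G$ maps each finite sequence of distinct strings to a string.
It is \emph{correct} for $K$ at time $n$ if $G(x_1,\dots,x_n)\in K\setminus S_n$.
It is \emph{set-driven} if its output depends only on $S_n$, in which case we write $G(S_n)$.
\end{definition}

As in~\cite{LRT25,RR25,LZ26}, generators need not be computable.

\begin{definition}[Modes of generation~\cite{KM24,LRT25}]\label{def:modes}
Suppose that each language has a specified set of admissible enumerations.
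A generator \emph{generates in the limit} for $\SC$ if, for each $K\in\SC$ and each admissible enumeration of $K$, it is correct at all times from some $n^\star$ on.
It generates \emph{non-uniformly} if $n^\star$ can be chosen to depend only on $K$, and \emph{uniformly} if one $n^\star$ serves all of $\SC$.
\end{definition}

\subsection{Noisy Generation}

\begin{definition}[Types of noise]
A \emph{noisy enumeration} of $K$ is a sequence of distinct strings that includes all of $K$.
Its noise at time $n$ is $e_n=\abs{S_n\setminus K}$.
A \emph{budget} is a nondecreasing function $f$ from the positive integers to the positive integers, and it is \emph{sublinear} if $f(n)/n\to0$.
The enumeration has
\begin{itemize}
  \item \emph{noise level $i\ge0$} if $e_n\le i$ for all $n$;
  \item \emph{budget $f$} if $e_n\le f(n)$ for all $n$;
  \item \emph{noise rate $\rho\in(0,1)$} if it has budget $\ceil{\rho n}$;
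  \item \emph{vanishing noise} if $e_n/n\to0$.
\end{itemize}
\end{definition}

Each type of noise specifies the admissible enumerations in Definition~\ref{def:modes}.
Generation is \emph{noise-dependent}~\cite{RR25} if one generator works at every noise level, with a time that may depend on the level.
We will often use the following observation: a finite sequence that respects a level or budget for $K$ extends to an admissible enumeration, by appending the remaining strings of $K$.

\begin{definition}[Noisy closure and its dimension~\cite{RR25}]
For a finite set $S$, let $\SC(S,i)=\{L\in\SC:\abs{S\setminus L}\le i\}$ and $\nclos{S}{\SC}{i}=\bigcap\SC(S,i)$.
The \emph{noisy closure dimension} $\NC_i(\SC)$ is the supremum of $\abs S$ over the finite sets $S$ for which $\nclos{S}{\SC}{i}$ is finite.
\end{definition}

When $\SC(S,i)$ is empty our closure is $U$, so such sets $S$ do not count toward $\NC_i$, in agreement with~\cite{RR25,LZ26}.
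The next lemma is the quantitative form of~\cite[Lemma~3.1]{LZ26}, which goes back to~\cite{LRT25,RR25}.

\begin{lemma}\label{lem:standard}
Let $i\ge0$ and $m\ge1$.
Some generator is correct from time $m$ on, for all $K\in\SC$ and all enumerations with noise level $i$, if and only if $\NC_i(\SC)<m$.
\end{lemma}
\begin{proof}
If $\NC_i(\SC)<m\le n$, then $\nclos{S_n}{\SC}{i}$ is an infinite subset of $K$, and the generator outputs an unseen member of it.
Conversely, suppose that $\abs S\ge m$ and $\nclos{S}{\SC}{i}$ is finite.
Any ordering of $S'=S\cup\nclos{S}{\SC}{i}$ begins an admissible enumeration of every $L\in\SC(S,i)$, because $S'\setminus L=S\setminus L$.
An output that is correct for all these $L$ would lie in $\nclos{S}{\SC}{i}\setminus S'$, which is empty.
\end{proof}

Our characterizations use the following notion.

\begin{definition}[Obstruction and Helly number]
An \emph{obstruction} of \emph{order} $k\ge1$ in $\SC$ is a tuple $(\SD_1,\dots,\SD_k)$ of subcollections, called \emph{parts}, such that
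\[
  F=\bigcap(\SD_1\cup\dots\cup\SD_k)\ \text{ is finite},
  \qquad
  \bigcap\Bigl(\bigcup_{t\ne s}\SD_t\Bigr)\ \text{ is infinite for each }s.
\]
We call $F$ the \emph{core}.
The \emph{Helly number} $h(\SC)$ is the supremum of the orders of the obstructions in $\SC$.
\end{definition}

The parts may be infinite.
Each part contains a language that lies in no other part, since otherwise deleting the part would leave the intersection unchanged.
Any subfamily of $\SD_1\cup\dots\cup\SD_k$ with finite intersection must, for each $s$, contain such a language of $\SD_s$.
This gives the inequality $h\le\hfin$ mentioned above.

\subsection{Our Results}

We start with the exact value of the noisy closure dimension, and hence of the optimal time for uniform generation.

\begin{restatable}{theorem}{formula}\label{thm:formula}
For every collection $\SC$ and every $i\ge0$,
\[
  \NC_i(\SC)=\sup\{\,ki+c:\ \SC\text{ has an obstruction of order $k$ with a core of size $c$}\,\}.
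\]
Consequently, for $1\le i\le j$,
\[
  \NC_j(\SC)\le\frac ji\,\NC_i(\SC)
  \qquad\text{and}\qquad
  h(\SC)\,i\le\NC_i(\SC)\le h(\SC)\,i+\NC_0(\SC).
\]
Conversely, for every nonempty finite set $P$ of integer pairs $(k,c)$ with $k\ge1$ and $c\ge0$, some countable collection has $\NC_i=\max_{(k,c)\in P}(ki+c)$ for all $i$.
\end{restatable}

The theorem describes all the sequences $(\NC_i)_{i\ge0}$ that can occur with $\NC_1<\infty$.
The choice $P=\{(d,0)\}$ shows that $\NC_i\le i\cdot\NC_1$ is sharp.
For uniform generation, we obtain the following strengthening of the equivalence in~\cite{LZ26}.

\begin{restatable}{theorem}{uniformfull}\label{thm:uniform}
The following conditions on a collection $\SC$ are equivalent:
\begin{enumerate}
  \item $\SC$ is uniformly generatable with noise level $1$;
  \item $\NC_0(\SC)$ and $h(\SC)$ are finite;
  \item $\SC$ is uniformly generatable with some noise rate $\rho>0$.
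\end{enumerate}
When they hold, $\SC$ is uniformly generatable with noise rate $\rho$ exactly when $\rho\,h(\SC)<1$.
A single set-driven generator handles all these rates and, at every noise level $i\ge1$, attains the optimal time $\NC_i(\SC)+1\le i\cdot\NC_1(\SC)+1$.
\end{restatable}

For non-uniform generation, the equivalence extends to all sublinear budgets, and a strict hierarchy appears at constant rates.

\begin{restatable}{theorem}{nonuniformfull}\label{thm:nonuniform}
The following conditions on a collection $\SC$ are equivalent:
\begin{enumerate}
  \item $\SC$ is non-uniformly generatable with noise level $1$;
  \item $\SC$ has a chain with $\NC_0(\SC_j)$ and $h(\SC_j)$ finite for all $j$;
  \item for every sublinear budget $f$, $\SC$ is non-uniformly generatable with budget $f$;
  \item for some unbounded budget $f$, a set-driven generator generates in the limit for $\SC$ with budget $f$.
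\end{enumerate}
Moreover, $\SC$ is non-uniformly generatable with noise rate $\rho$ if and only if it has a chain with $\NC_0(\SC_j)<\infty$ and $h(\SC_j)<1/\rho$ for all $j$.
Two rates give the same class of collections if and only if they have the same value of $\ceil{1/\rho}$.
\end{restatable}

In condition~3 the generator may depend on $f$.
The next theorem says when it need not.
Call a chain a \emph{Kraft chain} if $\NC_0(\SC_j)<\infty$ for all $j$, and
\begin{equation}\label{eq:kraft}
  \frac1{j_1}+\dots+\frac1{j_k}\le1
\end{equation}
whenever $(\SD_1,\dots,\SD_k)$ is an obstruction with $\SD_s\subseteq\SC_{j_s}$ for each $s$.

\begin{restatable}{theorem}{kraftfull}\label{thm:kraft}
The following conditions on a collection $\SC$ are equivalent:
\begin{enumerate}
  \item $\SC$ has a Kraft chain;
  \item there are a set-driven generator $G$ and positive integers $m(K)$, for $K\in\SC$, such that $G(S)\in K\setminus S$ whenever $\abs S\ge m(K)\cdot\max(1,\abs{S\setminus K})$;
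  \item a set-driven generator generates in the limit for $\SC$ with vanishing noise;
  \item one generator generates non-uniformly for $\SC$ with every sublinear budget, with a time that may depend on the budget.
\end{enumerate}
Every countable collection satisfies these conditions.
\end{restatable}

Our last result shows that Theorems~\ref{thm:nonuniform} and~\ref{thm:kraft} describe different classes, and that ``set-driven'' cannot be deleted from either.

\begin{restatable}{theorem}{separations}\label{thm:sep}
There are collections $\SC$ and $\SC'$ with the following properties.
\begin{enumerate}
  \item $\SC$ is non-uniformly generatable with each sublinear budget, but no generator generates in the limit for $\SC$ with vanishing noise.
  \item $\SC'$ is generatable in the limit with vanishing noise, but is not non-uniformly generatable even without noise. In particular, no set-driven generator generates in the limit for $\SC'$ with an unbounded budget.
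\end{enumerate}
\end{restatable}

\section{Noisy uniform generation}\label{sec:unif}

This section proves Theorems~\ref{thm:formula} and~\ref{thm:uniform}.
We begin with two lemmas on obstructions.
The first supplies the upper bounds in the paper.
Its point is that a finite sample divides even an uncountable collection into finitely many groups, so that a minimal family of groups always exists.

\begin{lemma}\label{lem:cover}
Let $S$ be finite, and let $\SV\subseteq\SC$ have finite intersection.
Then there are an obstruction $(\SD_1,\dots,\SD_k)$ in $\SV$, with core $F$, and sets $E_1,\dots,E_k$ such that $S\setminus L=E_s$ for all $L\in\SD_s$ and
\[
  S\subseteq F\cup E_1\cup\dots\cup E_k.
\]
\end{lemma}
\begin{proof}
Group the languages $L\in\SV$ by the set $S\setminus L$.
There are at most $2^{\abs S}$ groups, and their union has finite intersection.
Choose an inclusion-minimal set of groups $\SD_1,\dots,\SD_k$ whose union has finite intersection.
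We have $k\ge1$ because $U$ is infinite, and minimality says that these groups form an obstruction.
Let $E_s$ be the common value of $S\setminus L$ on $\SD_s$.
A string of $S$ that lies in no $E_s$ belongs to every language of every part, and hence to $F$.
\end{proof}

The second lemma supplies the lower bounds.
Given an obstruction with core $F$, define its \emph{petals} by
\[
  W_s=\Bigl(\bigcap\bigl(\textstyle\bigcup_{t\ne s}\SD_t\bigr)\Bigr)\setminus F
  \qquad(1\le s\le k).
\]
They are infinite.
They are also pairwise disjoint, since a string in two petals would lie in every language of every part, and so in $F$.
Each $L\in\SD_s$ contains $F$ and all petals other than $W_s$.

\begin{lemma}\label{lem:petal}
Let $(\SD_1,\dots,\SD_k)$ be an obstruction with core $F$, and let $\rho_1,\dots,\rho_k>0$ have sum at least $1$.
For every generator $G$ and every $n_0\ge\max(1,\abs F)$, there are an index $s$, a language $L\in\SD_s$, and an enumeration of $L$ with budget $\ceil{\rho_sn}$ on which $G$ is incorrect at time $n_0$.
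\end{lemma}
\begin{proof}
List $F$, and then continue in steps $\ell=1,2,\dots$.
At step $\ell$, show a new string from a petal $W_s$ that has so far been used fewer than $\rho_s\ell$ times.
Such a petal exists because $\ell-1<\sum_s\rho_s\ell$.
By induction, $W_s$ is used at most $\ceil{\rho_s\ell}$ times in the first $\ell$ steps.
The sequence therefore respects the budget $\ceil{\rho_sn}$ for every $s$ and every $L\in\SD_s$.

At time $n_0$ all of $F$ has been seen.
The output of $G$ is thus either a seen string or a string outside $F$.
In both cases it is incorrect for some language $L$ in some part.
Extend the first $n_0$ strings to an enumeration of this $L$.
\end{proof}

We can now compute the noisy closure dimension.

\formula*
\begin{proof}
Take an obstruction of order $k$ with core $F$, and let $S$ consist of $F$ together with $i$ strings from each petal.
Every language in every part misses at most $i$ strings of $S$, so $\nclos{S}{\SC}{i}\subseteq F$.
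Hence $\NC_i(\SC)\ge\abs S=ki+\abs F$.

For the reverse inequality, let $S$ be a finite set with $\nclos{S}{\SC}{i}$ finite, and apply Lemma~\ref{lem:cover} to $\SV=\SC(S,i)$.
Each $E_s$ has size at most $i$, so $\abs S\le ki+\abs F$ for the resulting obstruction.
This proves the formula.

The first consequence follows from $kj+c\le(j/i)(ki+c)$.
The second holds because $h(\SC)$ is the supremum of the orders and, by the case $i=0$, $\NC_0(\SC)$ is the supremum of the core sizes.

It remains to realize a given set $P$.
We first treat a single pair $(k,c)$, with a set $F$ of size $c$.

If $k\ge2$, take infinite sets $W_1,\dots,W_k$, disjoint from each other and from $F$, and the $k$ languages $F\cup\bigcup_{t\ne s}W_t$.
Every proper subcollection has infinite intersection.
So every obstruction uses all $k$ languages, has core $F$, and has order at most $k$.
The singleton parts attain order $k$.

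If $k=1$, take distinct strings $w_1,w_2,\dots$ outside $F$ and the languages $F\cup\{w_m,w_{m+1},\dots\}$ for $m\ge1$.
A subcollection has finite intersection exactly when it is infinite, and its intersection is then $F$.
So obstructions exist, and each has an infinite part, order $1$, and core $F$.

For general $P$, discard all pairs with $k=1$ except the one with the largest $c$.
Build the remaining collections on disjoint subsets of $U$, and take their union.
An obstruction that uses two of these collections contains two disjoint languages, so it has empty core and order at most $2$.
It contributes at most $2i$ to the formula.
This does not affect the maximum, because when two pairs remain, one of them has $k\ge2$.
\end{proof}

\begin{example}\label{ex:ap}
Let $\SC=\{a+b\ZZ:a\in\ZZ,\ b\ge1\}$.
An intersection of progressions is a progression, a single point, or empty, and for finitely many progressions it is not a single point.
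In an obstruction of order $k\ge2$, each $\bigcap\SD_s$ is infinite and hence a progression, so the core is empty.
If $k\ge3$, these progressions meet pairwise, and the Chinese remainder theorem gives them a common point, a contradiction.
The even and odd integers give $(k,c)=(2,0)$, and the progressions through $0$ give $(1,1)$.
Thus $h(\SC)=2$ and $\NC_i(\SC)=\max(2i,i+1)$.
On the other hand, $\hfin(\SC)=\infty$, since any finitely many progressions through $0$ have infinite intersection.
\end{example}

We next pass from noise levels to noise rates.
The generator below, which uses the highest noise level that the sample size supports, is essentially that of~\cite{RR25}.
What is new is the analysis through Theorem~\ref{thm:formula}.

\begin{lemma}\label{lem:rate}
There is a set-driven generator $G$ such that $G(S)\in K\setminus S$ whenever $K\in\SC$ and $\abs S>\NC_{\abs{S\setminus K}}(\SC)$.
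If $\NC_0(\SC)<\infty$ and $\rho\,h(\SC)<1$, then $G$ generates uniformly with noise rate $\rho$.
If either inequality fails, then no generator does.
\end{lemma}
\begin{proof}
Given $S$ of size $n$, let $i$ be the largest integer in $[0,n]$ with $\NC_i(\SC)<n$.
The closure $\nclos{S}{\SC}{i}$ is infinite, and $G$ outputs its first string outside $S$.
If there is no such $i$, it outputs $u_1$.
Suppose that $e=\abs{S\setminus K}$ satisfies $\NC_e(\SC)<n$.
Then $i\ge e$, so $K\in\SC(S,i)$ and the output is correct.

Write $h=h(\SC)$, and assume $\NC_0(\SC)<\infty$ and $\rho h<1$.
If $e\le\ceil{\rho n}$, then Theorem~\ref{thm:formula} gives $\NC_e(\SC)\le h(\rho n+1)+\NC_0(\SC)$.
This is less than $n$ for all $n>(h+\NC_0(\SC))/(1-\rho h)$.

If $\NC_0(\SC)=\infty$, then uniform generation fails even without noise, by Lemma~\ref{lem:standard}.
If $\rho h\ge1$, there is an obstruction of order $k\ge1/\rho$.
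Lemma~\ref{lem:petal} with all $\rho_s=\rho$ then forces errors at arbitrarily late times.
\end{proof}

These pieces combine to give the main theorem on uniform generation.

\uniformfull*
\begin{proof}
By Lemma~\ref{lem:standard}, condition~1 says that $\NC_1(\SC)<\infty$.
By Theorem~\ref{thm:formula}, this is equivalent to condition~2.
Lemma~\ref{lem:rate} gives the equivalence of conditions~2 and~3, as well as the threshold.
Since $\NC_i(\SC)$ is nondecreasing in $i$, the generator of that lemma is correct from time $\NC_i(\SC)+1$ on at noise level $i$.
Lemma~\ref{lem:standard} shows that no earlier time is possible.
\end{proof}

\section{Noisy non-uniform generation}\label{sec:nonunif}

This section proves Theorem~\ref{thm:nonuniform}.
We first record the usual reduction to uniform generation~\cite{LRT25}.
For constant budgets it is contained in~\cite[Lemma~4.1]{LZ26}.

\begin{lemma}\label{lem:chain}
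A collection is non-uniformly generatable with budget $f$ if and only if it has a chain whose members are uniformly generatable with budget $f$.
\end{lemma}
\begin{proof}
Given a non-uniform generator, let $\SC_j$ consist of the targets for which it is always correct from time $j$ on.
Conversely, let $G_j$ be correct for $\SC_j$ from time $n_j$ on.
At time $n$, follow $G_j$ for the largest $j\le n$ with $n_j\le n$, if there is one.
For $K\in\SC_r$ and $n\ge\max(r,n_r)$, the chosen index is at least $r$, so the output is correct.
\end{proof}

The inequality $\NC_i\le i\cdot\NC_1$ lets us convert any generator for one noisy string into a generator for a larger budget, with a linear loss for each target.

\begin{lemma}\label{lem:amplify}
Suppose that a generator is correct for each $K\in\SC$ from time $m(K)\ge1$ on, on all enumerations with noise level $1$.
For every budget $f$ there is a set-driven generator $G_f$ such that $G_f(S)\in K\setminus S$ whenever $K\in\SC$ and $n=\abs S$ satisfy
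\[
  \abs{S\setminus K}\le f(n)\qquad\text{and}\qquad n>f(n)\,(m(K)-1).
\]
\end{lemma}
\begin{proof}
Let $\SC_j=\{K\in\SC:m(K)\le j\}$.
Lemma~\ref{lem:standard} gives $\NC_1(\SC_j)\le j-1$.
For $S$ of size $n$, put $i=f(n)$ and $j=\ceil{n/i}$.
By Theorem~\ref{thm:formula}, $\NC_i(\SC_j)\le i(j-1)<n$, so $\nclos{S}{\SC_j}{i}$ is infinite.
Let $G_f(S)$ be its first string outside $S$.
The second hypothesis on $K$ gives $j\ge m(K)$, and the first then gives $K\in\SC_j(S,i)$.
Hence the output lies in $K$.
\end{proof}

A constant budget recovers the non-uniform equivalence of~\cite{LZ26}, now with time at most $i\cdot m(K)$ at noise level $i$.
The budget $\ceil{\sqrt n}$ recovers their equivalence with noise-dependent generation.

We now turn to generators that are only known to succeed in the limit.
The next lemma is a noisy version of the locking argument of~\cite{BB75}.

\begin{lemma}\label{lem:lock}
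Let $G$ be set-driven, let $K$ be a language, and let $g_1,g_2,\dots$ be nonnegative functions on the positive integers.
At least one of the following holds.
\begin{enumerate}
  \item[(a)] There are an index $j$ and a finite set $T$ such that $G(S)\in K\setminus S$ for every nonempty finite $S\supseteq T$ with $\abs{S\setminus K}\le g_j(\abs S)$.
  \item[(b)] There are a noisy enumeration of $K$ and times $0=n_0<n_1<\cdots$ such that, for each $j\ge1$, the generator is incorrect at time $n_j$, we have $e_{n_j}\le g_j(n_j)$, and in the block $x_{n_{j-1}+1},\dots,x_{n_j}$ the strings of $K$ precede the others.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (a) fails.
We build the enumeration one block at a time.
For block $j$, let $T$ consist of the strings already shown and the first unseen string of $K$.
There is a finite $S\supseteq T$ with $\abs{S\setminus K}\le g_j(\abs S)$ and $G(S)\notin K\setminus S$.
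Show the new strings of $S$, starting with those in $K$, and put $n_j=\abs S$.
The choice of $T$ ensures that the blocks are nonempty and that every string of $K$ eventually appears.
\end{proof}

The set $T$ in (a) is unknown, and the adversary may delay it arbitrarily.
When the budget is unbounded, however, we can supply $T$ ourselves: we add a slowly growing initial segment of the universe to the sample and count it as noise.

\begin{lemma}\label{lem:pad}
If a set-driven generator generates in the limit for $\SC$ with an unbounded budget, then $\SC$ is non-uniformly generatable with noise level $1$.
\end{lemma}
\begin{proof}
Let $G$ be the generator and $f$ the budget.
Put $g(n)=\min(f(\ceil{n/2}),\floor{n/2})$.
This function is nondecreasing, unbounded, and at most $f(n)$.
Fix $K\in\SC$ and apply Lemma~\ref{lem:lock} with every $g_j=g$.

We claim that an enumeration as in (b) has budget $f$.
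Let $n_{j-1}<n\le n_j$.
If $x_n\in K$, then no noise has occurred in the current block.
So $e_n=0$ if $j=1$, and $e_n=e_{n_{j-1}}\le g(n_{j-1})\le f(n)$ otherwise.
If $x_n\notin K$, then all strings of $S_{n_j}\cap K$ have appeared, and there are at least $n_j-g(n_j)\ge\ceil{n_j/2}$ of them.
Hence $e_n\le g(n_j)\le f(\ceil{n_j/2})\le f(n)$.
This proves the claim.
Since $G$ makes only finitely many errors on such an enumeration, (b) is impossible, and (a) holds with some set $T_K$.

Define $G'(S)=G(S')$, where $S'=S\cup U_{\max(g(\abs S)-1,0)}$.
For all $n$ beyond a threshold that depends only on $K$, we have $g(n)\ge1$ and $T_K\subseteq U_{g(n)-1}$.
If $\abs S=n$ is this large and $\abs{S\setminus K}\le1$, then $S'\supseteq T_K$ and $\abs{S'\setminus K}\le g(n)\le g(\abs{S'})$.
Therefore $G'(S)\in K\setminus S'\subseteq K\setminus S$.
\end{proof}

We now have all the implications that we need.

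\nonuniformfull*
\begin{proof}
Conditions~1 and~2 are equivalent by Lemma~\ref{lem:chain} and Theorem~\ref{thm:uniform}.
Assume condition~1, and let $f$ be sublinear.
For each $K$, the inequality $n>f(n)(m(K)-1)$ holds for all large $n$.
So the set-driven generator $G_f$ of Lemma~\ref{lem:amplify} generates non-uniformly with budget $f$.
This gives condition~3 and, with $f(n)=\ceil{\sqrt n}$, condition~4.
Condition~3 implies condition~1 by taking $f=1$, and condition~4 implies condition~1 by Lemma~\ref{lem:pad}.

The characterization at rate $\rho$ follows from Lemmas~\ref{lem:chain} and~\ref{lem:rate}.
An integer is less than $1/\rho$ exactly when it is less than $\ceil{1/\rho}$, so the class depends only on $\ceil{1/\rho}$, which is at least $2$.
Finally, for $k\ge2$, the collection of $k$ languages built for the pair $(k,0)$ in Theorem~\ref{thm:formula} has Helly number $k$, and every chain for it is eventually the whole collection.
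It is thus non-uniformly generatable with rate $\rho$ exactly when $k<\ceil{1/\rho}$.
These collections distinguish all values of $\ceil{1/\rho}$.
\end{proof}

\section{Generation with vanishing noise}\label{sec:vanish}

This section proves Theorems~\ref{thm:kraft} and~\ref{thm:sep}.
A generator that is not told the budget must allow different amounts of noise for different languages.
Inequality~\eqref{eq:kraft} keeps the total allowance within an obstruction too small to cover the sample.

\begin{lemma}\label{lem:kraftsuff}
A collection with a Kraft chain satisfies condition~2 of Theorem~\ref{thm:kraft}.
\end{lemma}
\begin{proof}
Let $r(L)$ be the least $j$ with $L\in\SC_j$.
Given $S$ of size $n$, let $J$ be the largest $j\le n$ with $2\,\NC_0(\SC_j)<n$; if there is none, output $u_1$.
Put
\[
  \SV=\Bigl\{L\in\SC_J:\abs{S\setminus L}\le\frac n{2r(L)}\Bigr\}.
\]
We claim that $\bigcap\SV$ is infinite.
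If not, take the obstruction and the sets $E_s$ given by Lemma~\ref{lem:cover}.
This obstruction lies in $\SC_J$, so its core satisfies $\abs F\le\NC_0(\SC_J)<n/2$ by Theorem~\ref{thm:formula}.
Let $j_s\le J$ be the largest value of $r$ on $\SD_s$.
Then $\SD_s\subseteq\SC_{j_s}$, and a language attaining this value shows that $\abs{E_s}\le n/(2j_s)$.
By~\eqref{eq:kraft},
\[
  n\le\abs F+\sum_s\abs{E_s}<\frac n2+\frac n2\sum_s\frac1{j_s}\le n,
\]
a contradiction.

Let $G(S)$ be the first string of $\bigcap\SV$ outside $S$, and put $m(K)=\max(2r(K),\,2\,\NC_0(\SC_{r(K)})+1)$.
If $n\ge m(K)\max(1,\abs{S\setminus K})$, then $J$ exists, $J\ge r(K)$, and $\abs{S\setminus K}\le n/(2r(K))$.
Thus $K\in\SV$ and the output is correct.
\end{proof}

For the converse, we show that a generator that handles all sublinear budgets must handle some positive rate for each target.

\begin{lemma}\label{lem:kraftnec}
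If one generator generates non-uniformly for $\SC$ with every sublinear budget, then $\SC$ has a Kraft chain.
\end{lemma}
\begin{proof}
Let $G$ be the generator.
Let $\SC_j$ be the set of $K\in\SC$ for which $G$ is correct from time $j$ on, on every enumeration with budget $\ceil{n/j}$.
These collections increase with $j$.

Suppose that some $K\in\SC$ lies in none of them.
For each $j$ there is then a sequence of some length $n_j\ge j$ that respects the budget $\ceil{n/j}$ for $K$ and ends in an error of $G$.
Define
\[
  f(n)=\max_{j\ge1}\,\bigl\lceil\min(n,n_j)/j\bigr\rceil .
\]
This is a budget.
It is sublinear, because $f(n)\le\max(n_1,\dots,n_J,\ceil{n/J})$ for every $J$.
Each of the chosen sequences respects $f$, so $G$ errs for $K$ at arbitrarily late times on enumerations with budget $f$.
This contradicts the hypothesis, and so $(\SC_j)$ is a chain for $\SC$.

Lemma~\ref{lem:standard} gives $\NC_0(\SC_j)<j$.
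Suppose that an obstruction with core $F$ has $\SD_s\subseteq\SC_{j_s}$ for each $s$ and violates~\eqref{eq:kraft}.
Apply Lemma~\ref{lem:petal} with $\rho_s=1/j_s$ and $n_0=\max(\abs F,j_1,\dots,j_k)$.
The resulting error contradicts the definition of one of the collections $\SC_{j_s}$.
\end{proof}

\kraftfull*
\begin{proof}
Lemma~\ref{lem:kraftsuff} shows that 1 implies 2, and Lemma~\ref{lem:kraftnec} shows that 4 implies 1.
Condition~2 implies condition~3 because, under vanishing noise, $n\ge m(K)\max(1,e_n)$ for all large $n$.

To see that 3 implies 4, let $G$ be as in condition~3, fix $K\in\SC$, and apply Lemma~\ref{lem:lock} with $g_j(n)=n/j$.
In an enumeration as in (b), the ratio $e_n/n$ is nonincreasing while a block shows strings of $K$, and nondecreasing during the rest of the block.
For $j\ge2$ and $n_{j-1}<n\le n_j$ we therefore have
\[
  \frac{e_n}n\le\max\Bigl(\frac{e_{n_{j-1}}}{n_{j-1}},\frac{e_{n_j}}{n_j}\Bigr)\le\frac1{j-1}.
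\]
Such an enumeration has vanishing noise, so (b) is impossible, and (a) holds with some $j$ and $T$.

Define $G'(S)=G(S')$ with $S'=S\cup U_{\floor{\sqrt{\abs S}}}$, and let $f$ be any sublinear budget.
For all $n$ beyond a threshold depending only on $K$ and $f$, we have $T\subseteq U_{\floor{\sqrt n}}$ and $f(n)+\sqrt n\le n/j$.
If $\abs S=n$ is this large and $\abs{S\setminus K}\le f(n)$, then $S'\supseteq T$ and $\abs{S'\setminus K}\le\abs{S'}/j$.
Hence $G'(S)\in K\setminus S$, which proves condition~4.

Finally, let $\SC=\{L_1,L_2,\dots\}$ be countable, listed without repetition, and put $\SC_j=\{L_t:2^t\le j\}$.
Each $\SC_j$ has only finitely many subcollections, so $\NC_0(\SC_j)<\infty$.
Given an obstruction with $\SD_s\subseteq\SC_{j_s}$, choose distinct languages $L_{t_s}\in\SD_s$.
Then $\sum_s1/j_s\le\sum_s2^{-t_s}\le1$, so this is a Kraft chain.
\end{proof}

We finish with the two separating examples.

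\separations*
\begin{proof}
\emph{Part 1.}
Partition $U$ into infinite blocks $A$ and $W_{r,s}$, for $r\ge2$ and $1\le s\le r$.
For $r\ge2$, and for each function $\alpha$ with $\alpha(r)\in\{1,\dots,r\}$ for all $r\ge2$, define
\[
  P_r=\bigcup_{s=1}^rW_{r,s},
  \qquad
  X_\alpha=U\setminus\bigcup_{r\ge2}W_{r,\alpha(r)}.
\]
Let $\SC$ consist of all these languages, and let $\SC_j$ consist of all the $X_\alpha$ and the $P_r$ with $r\le j$.

We claim that $\NC_1(\SC_j)\le j+1$.
Let $\abs S\ge j+2$.
If $\SC_j(S,1)$ contains no $P_r$, then the closure contains $A$.
Otherwise $S$ has at least $j+1$ strings in some $P_r$ with $r\le j$, and two of them lie in the same block.
Every language in $\SC_j(S,1)$ contains one of these two strings and, being a union of blocks, contains the whole block.
The closure is infinite in both cases, which proves the claim.
By Theorems~\ref{thm:formula} and~\ref{thm:nonuniform}, $\SC$ is non-uniformly generatable with each sublinear budget.

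Now suppose that $G$ generates in the limit for $\SC$ with vanishing noise.
We build a sequence in stages $r=2,3,\dots$.
Stage $r$ begins by showing the first unseen string of $U$.
It then cycles through $W_{r,1},\dots,W_{r,r}$, each time showing the first unseen string of the current block.
If the cycling went on forever, the sequence would be an enumeration of $P_r$ with finite noise.
So after some number $\ell_r\ge r$ of cycling steps, $G$ outputs a string of $P_r$.
End the stage there, and let $W_{r,\alpha(r)}$ be the block containing that output.

The final sequence lists all of $U$, so it is a noisy enumeration of $X_\alpha$.
By the choice of $\alpha$, the generator is incorrect for $X_\alpha$ at the end of every stage.
It remains to check that the noise vanishes.
After $\ell$ cycling steps, stage $r$ has contributed at most $\ell/r+2$ strings outside $X_\alpha$.
If time $n$ falls in stage $R$, then for every fixed $q\ge2$,
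\[
  e_n\le\sum_{2\le r<q}\ell_r+\frac nq+2R.
\]
Since $\ell_r\ge r$, we have $R=O(\sqrt n)$.
Thus $\limsup e_n/n\le1/q$ for every $q$.
The enumeration has vanishing noise, which contradicts the assumption on $G$.

\medskip\noindent\emph{Part 2.}
Let $U$ be the disjoint union of two infinite sets $A,B$ and the set of finite binary words.
For each infinite binary sequence $\alpha$ and each finite binary word $w$, define
\[
  L_\alpha=A\cup\{\text{finite prefixes of }\alpha\},
  \qquad
  M_w=B\cup\{w0^k10^\ell:1\le\ell\le k\}.
\]
Let $\SC'$ consist of all these languages.
Every intersection $L_\alpha\cap M_w$ is finite, since $\alpha$ extends $w0^k1$ for at most one $k$.

We first give a generator.
List all pairs $(\SF,m)$, where $m\ge1$ and $\SF$ is either the family of all $L_\alpha$ or a singleton $\{M_w\}$.
Say that $(\SF,m)$ is \emph{alive} at time $n$ if some $L\in\SF$ satisfies $\abs{S_t\setminus L}\le t/2$ for all $t$ with $m\le t\le n$.
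The generator finds the first pair that is alive.
It outputs an unseen string of $B$ if that pair has $\SF=\{M_w\}$ for some $w$, and an unseen string of $A$ otherwise.

Fix a target $K$ and an enumeration with vanishing noise.
Some pair with $K\in\SF$ is alive at all times, and a pair that dies stays dead.
The selected pair therefore stabilizes at some $(\SF,m)$ that is alive at all times.
We claim that a single $L\in\SF$ satisfies $\abs{S_t\setminus L}\le t/2$ for all $t\ge m$.
This is immediate for a singleton.
For the other family, the sequences $\alpha$ that pass the test at time $n$ form a nonempty closed subset of Cantor space, because the test involves finitely many bits.
These sets decrease with $n$, so the claim follows by compactness.

Since $K$ misses only $o(t)$ strings of $S_t$, the intersection $K\cap L$ is infinite.
Hence $K$ and $L$ are both of the form $L_\alpha$ or both of the form $M_w$, and the generator is eventually correct.

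Now suppose that $\SC'$ is non-uniformly generatable without noise.
Grouping the targets by their times and applying Lemma~\ref{lem:standard} gives a chain with $\NC_0(\SC'_j)<j$.
By the Baire category theorem, there are $j$ and $w$ such that $\{\alpha:L_\alpha\in\SC'_j\}$ is dense among the sequences extending $w$.
Increase $j$ so that also $M_w\in\SC'_j$, and choose $\alpha$ extending $w0^j10^j$ with $L_\alpha\in\SC'_j$.
The set $L_\alpha\cap M_w$ has exactly $j$ strings and equals its own closure in $\SC'_j$ at level $0$.
Thus $\NC_0(\SC'_j)\ge j$, a contradiction.
The last assertion of the theorem now follows from Lemma~\ref{lem:pad}.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

For uniform and non-uniform generation, the effect of noise is determined by the obstructions of a collection.
Their cores give the cost of noiseless generation, and their orders give the cost of each noisy string.
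The generators in Lemmas~\ref{lem:rate}, \ref{lem:amplify}, and~\ref{lem:kraftsuff} never rely on the whole target being listed, so their guarantees also hold under arbitrary omissions.

Our characterizations of generation in the limit concern set-driven generators, and Theorem~\ref{thm:sep} shows that generators that use the order are more powerful under infinite noise.
We leave open a characterization of the uncountable collections that such generators can handle.

\end{document}
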